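\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[bookmarks=false]{hyperref}
\usepackage[T2A,T1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\D}{\mathalpha}{cyrillic}{196}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\W}{\mathscr W}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

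\title{Error terms for laws of rare events without blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extreme Value Theory, Hitting Time Statistics, escape rates}
\subjclass[2020]{37A50, 60G70, 37B20, 60G10}

\begin{abstract}
We give short proofs of the error estimates of Freitas, Freitas and Todd for Extreme Value Laws. The blocking argument is replaced by a last-visit identity and, for the sharper estimates, one induction. The same argument proves their estimate for Hitting Time Statistics, with corrections that we show to be necessary, and bounds the escape rate through a small hole from both sides.
\end{abstract}

\maketitle

\section{Introduction}

In a weakly dependent stationary process, the waiting time for a rare event is nearly exponential. One speaks of an Extreme Value Law (EVL) when the event is the exceedance of a high level, and of Hitting Time Statistics (HTS) when it is the entrance of an orbit into a small ball. Freitas, Freitas and Todd \cite{FFT15} estimated the error in both approximations, allowing the rare events to cluster. Their Theorem~2.3 treats general stationary processes. Their Theorems~3.7 and~3.10 treat systems with decay of correlations against $L^1$, and have error terms that are exponentially small in the time scale. (Statements and numbering are those of the arXiv version.) All three proofs cut time into blocks separated by gaps. Here we show that the blocks can be dispensed with.

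Most estimates that remain useful at large times come from one of two methods. Blocks are used by Abadi \cite{A04} for hitting times of cylinders, and by Haydn and Yang \cite{HY} and Davis, Haydn and Yang \cite{DHY} for escape rates of $\phi$-mixing systems. Spectral perturbation is used in \cite{KL09,FP12,K12,BDT}, and needs hypotheses on the transfer operator that are not made in \cite{FFT15}. For the limit law itself, Kirsebom, Kunde and Persson \cite{KKP} recently gave a direct proof by inclusion--exclusion, assuming exponential mixing and the absence of short returns.

The work closest to ours is that of Hirata, Saussol and Vaienti \cite{HSV99}, who compare the hitting time distribution with a geometric one, a single time step at a time. Novak's method of recurrent inequalities \cite{N11} proceeds similarly for maxima. Our proof of the general theorem is the recursion of \cite{HSV99}, adapted to the conditions of \cite{FFT15}, and we claim no new idea there. That recursion controls absolute errors. Our main observation is that under decay of correlations against $L^1$ it also controls \emph{relative} errors, at all times and with clustering. The induction that achieves this is modelled on the proof of the Lov\'asz Local Lemma \cite{EL75}, and the accompanying lower bound resembles Boppana and Spencer's proof of Janson's inequality \cite{BS89}. Representing a cluster by its last exceedance is an idea of O'Brien \cite{O87}. We use no result from any of these works.

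\subsection{A more technical outline}

Let $T$ preserve the probability space $(\X,\B,\p)$. We write a stationary process as $X_j=X_0\circ T^j$ and put $M_n=\max\{X_0,\dots,X_{n-1}\}$. For $B\in\B$ let
\[
r_B(x)=\inf\{j\ge1:T^jx\in B\},\qquad R(B)=\inf_{x\in B}r_B(x),\qquad
\W_{i,\ell}(B)=\bigcap_{j=i}^{i+\ell-1}T^{-j}(B^c),
\]
where $\W_{i,\ell}(B)=\X$ if $\ell\le0$. For $q\in\N_0$, the event
\[
B^{(q)}:=B\cap\W_{1,q}(B)
\]
marks a visit to $B$ that is not followed by another within $q$ steps. Throughout, the levels $u_n$ satisfy
\begin{equation}\label{eq:un}
n\p(U_n)\to\tau>0,\qquad\text{where }U_n=\{X_0>u_n\},
\end{equation}
and we set $A_n=U_n^{(q)}$ and $\theta_n=\p(A_n)/\p(U_n)$.

Both laws concern the non-increasing sequence $w_m=\p(\W_{0,m}(B))$, $m\in\Z$. Indeed, $\p(r_B>s)=w_{\lfloor s\rfloor}$, and $\p(M_n\le u_n)=w_n$ when $B=U_n$. Under decay of correlations against $L^1$, we show that $\log(w_m/w_{m+1})$ is close to $\p(B^{(q)})$ for every $m$ beyond a short initial stretch. Summing over $m$ gives Proposition~\ref{prop:main}, and the sharper theorems follow by substitution. This one proposition replaces the four lemmas and three corollaries of \cite[Section~4]{FFT15}. It applies directly to $B$, so these theorems need no separate passage from balls to annuli. Nor do they need a division into ranges of $\tau$.

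\subsection{Organisation of the paper}

Section~\ref{sec:general} contains the last-visit identity and the proof of \cite[Theorem~2.3]{FFT15}. The sharper results are stated in Section~\ref{sec:sharp}. We prove the main estimate in Section~\ref{sec:prep}, deduce \cite[Theorem~3.7]{FFT15} in Section~\ref{sec:EVL}, and treat HTS and escape rates in Section~\ref{sec:HTS}. The inequality printed in \cite[Theorem~3.10]{FFT15} is false as $\tau\to0$ and can also fail as $\tau\to\infty$, so we prove a corrected form of it. Section~\ref{sec:example} gives the counterexample for large $\tau$ and is not used in the proofs.

\section{Error terms for general stationary processes}
\label{sec:general}

Fix $q\in\N_0$. We recall the two conditions of \cite{FFT15}, keeping only what concerns this value of $q$.

\begin{condition}[$\D(u_n)$]
For all $\ell,t,n\in\N$,
\[
\big|\p(A_n\cap\W_{t,\ell}(A_n))-\p(A_n)\p(\W_{0,\ell}(A_n))\big|\le\gamma(q,n,t),
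\]
and $n\gamma(q,n,t_n)\to0$ for some positive integers $t_n=o(n)$.
\end{condition}

\begin{condition}[$\D'_q(u_n)$]
For some integers $k_n\to\infty$ with $k_nt_n=o(n)$,
\[
n\sum_{j=q+1}^{\lfloor n/k_n\rfloor-1}\p(A_n\cap T^{-j}A_n)\to0.
\]
\end{condition}

\begin{theorem}[{\cite[Theorem~2.3]{FFT15}}]\label{thm:general}
Assume \eqref{eq:un}, $\D(u_n)$ and $\D'_q(u_n)$. Then, for all large $n$,
\begin{align*}
\big|\p(M_n\le u_n)-\e^{-\theta_n\tau}\big|\le2\Bigg[&k_nt_n\frac\tau n+n\gamma(q,n,t_n)
+n\sum_{j=q+1}^{\lfloor n/k_n\rfloor-1}\p(A_n\cap T^{-j}A_n)\\
&+\e^{-\theta_n\tau}\Big(|\tau-n\p(U_n)|+\frac{\tau^2}{k_n}\Big)+q\p(U_n\setminus A_n)\Bigg].
\end{align*}
\end{theorem}

\begin{remark}
The proof shows that the factor $k_n$ in the first term, and the whole term $\tau^2/k_n$, can be deleted.
\end{remark}

We start with the identity on which the paper rests. Given $B\in\B$, let $w_m=\p(\W_{0,m}(B))$, so that $w_m=1$ for $m\le0$. Put $E_m=B\cap\W_{1,m}(B)$ for $m\ge0$ and $E_m=\emptyset$ for $m<0$. By invariance of $\p$,
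\[
d_m:=\p(E_m)=w_m-w_{m+1}\qquad(m\in\Z).
\]

\begin{lemma}\label{lem:last}
Let $A=B^{(q)}$. For all $t\ge1$ and $m\ge q$,
\begin{equation}\label{eq:last}
\p\big(A\cap\W_{t,m+1-t}(B)\big)=d_m+\sum_{j=1}^{t-1}\p(A\cap T^{-j}E_{m-j}).
\end{equation}
\end{lemma}

\begin{proof}
The event $T^{-j}E_{m-j}$ says that the last visit to $B$ during $[0,m]$ occurs at time $j$. Every point of $A$ has such a last visit, and it lies in $\W_{t,m+1-t}(B)$ exactly when $j<t$. The term $j=0$ equals $d_m$, because $E_m\subset A$ for $m\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $U=U_n$, $A=A_n$, $a=\p(A)$, $t=t_n$ and
\[
\Delta=\gamma(q,n,t)+\sum_{j=q+1}^{t-1}\p(A\cap T^{-j}A).
\]
Apply Lemma~\ref{lem:last} with $(A,0)$ in place of $(B,q)$, so that $w_m=\p(\W_{0,m}(A))$. Since $A\cap T^{-j}A=\emptyset$ for $1\le j\le q$, condition $\D(u_n)$ gives $|d_m-aw_{m+1-t}|\le\Delta$ for $m\ge0$. Hence
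\[
|w_{m+1}-(1-a)w_m|\le\Delta+a(w_{m+1-t}-w_m).
\]
In $\sum_m(w_{m+1-t}-w_m)$ each $d_i$ is counted at most $t-1$ times, and $\sum_id_i\le1$. Iteration therefore yields $|w_n-(1-a)^n|\le n\Delta+(t-1)a$. Also
\[
0\le\e^{-na}-(1-a)^n\le\frac{a^2}2\sum_{i=0}^{n-1}(1-a)^i\le a.
\]

We return to $U$ by the argument of \cite[Proposition~2.7]{FFT15}. Clearly $\W_{0,n}(U)\subset\W_{0,n}(A)$. For a point in the difference, the last visit to $U$ before time $n$ is a visit to $U\setminus A$. Another visit follows within $q$ steps, so this one occurs in $[n-q,n-1]$. The difference thus has measure at most $q\p(U\setminus A)$, and
\begin{equation}\label{eq:additive}
\big|\p(M_n\le u_n)-\e^{-na}\big|\le ta+n\Delta+q\p(U\setminus A).
\end{equation}

Finally, take $n$ so large that $k_nt_n\le n$ and $|\tau-n\p(U)|\le\min\{1,\tau\}$. Then $t\le\lfloor n/k_n\rfloor$ and $ta\le2t\tau/n$. Since $na=\theta_nn\p(U)$ and
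\begin{equation}\label{eq:exp}
|\e^x-1|\le2|x|\qquad(|x|\le1),
\end{equation}
we also have $|\e^{-na}-\e^{-\theta_n\tau}|\le2\e^{-\theta_n\tau}|\tau-n\p(U)|$. The theorem follows from \eqref{eq:additive}.
\end{proof}

If $\theta_n\to\theta$, using $|na-\theta\tau|\le|\tau-n\p(U)|+|\theta_n-\theta|\tau$ in the last step gives \cite[Corollary~2.4]{FFT15}.

\section{Sharper estimates under stronger mixing}
\label{sec:sharp}

\subsection{The assumptions}
\label{ssec:assumptions}

Suppose now that there is decay of correlations against $L^1$: for some Banach space $\mathcal C$ of functions on $\X$ and all $\phi\in\mathcal C$, $\psi\in L^1(\p)$ and $j\in\N$,
\begin{equation}\label{eq:DC}
\Big|\int\phi\cdot\psi\circ T^j\,d\p-\int\phi\,d\p\int\psi\,d\p\Big|\le\gamma(j)\|\phi\|_{\mathcal C}\|\psi\|_1,
\end{equation}
where $j^{1+\delta}\gamma(j)\to0$ for some $\delta>0$.

The targets are either $B=U_n$ with $n\to\infty$, or the balls $B=B_\eps=B_\eps(\zeta)$ of a metric on $\X$ with $\eps\to0$. In the second case we write $A_\eps=B_\eps^{(q)}$ and $\theta_\eps=\p(A_\eps)/\p(B_\eps)$. In both cases we assume that, for some fixed $q$ and $M$, the sets $A=B^{(q)}$ satisfy
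\begin{equation}\label{eq:H}
R(A)\to\infty,\qquad \I_A\in\mathcal C,\quad\|\I_A\|_{\mathcal C}\le M,\qquad \p(A)/\p(B)\to\theta>0.
\end{equation}
We abbreviate $R_n=R(A_n)$ and $R_\eps=R(A_\eps)$.

These assumptions are those of \cite[Section~3]{FFT15}. In particular $\theta$ is positive there: it equals $1$ if $q=0$, and at periodic points the standing condition (R2) of that paper requires $0<\theta<1$. We need neither the minimality of $q$ nor any further geometric structure.

\subsection{Main results}

\subsubsection{EVLs}

Let $(k_n,t_n)$ minimise
\[
kt\p(A_n)+n\gamma(t)\Big(1+\frac{n\p(A_n)}k\Big)+\frac{(n\p(A_n))^2}k
\]
over $k,t\in\N$ with $kt<n$, and put $\ell_n=\lfloor n/k_n\rfloor-t_n$.

\begin{theorem}[{\cite[Theorem~3.7]{FFT15}}]\label{thm:EVL}
Assume \eqref{eq:un}, \eqref{eq:DC} and \eqref{eq:H}, and let $C=\max\{2,8M\}$. Then, for all large $n$,
\begin{multline*}
\big|\p(M_n\le u_n)-\e^{-\theta\tau}\big|\le C\e^{-\theta\tau}\Bigg(|\theta\tau-n\p(A_n)|+k_nt_n\frac{\theta\tau}n\\
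+n\gamma(t_n)\Big(1+\frac{\theta\tau}{k_n}\Big)+\frac{(\theta\tau)^2}{k_n}+\theta\tau\sum_{j=R_n}^{\ell_n-1}\gamma(j)\Bigg).
\end{multline*}
\end{theorem}

\subsubsection{HTS}

Let $(k_\eps,t_\eps)$ minimise $kt\p(B_\eps)+\gamma(t)/\p(B_\eps)+1/k$ over $k,t\in\N$ with $kt<\p(B_\eps)^{-1}$. Put $g_\eps(j)=\|\I_{A_\eps}\|_{\mathcal C}\gamma(j)$. To allow a direct comparison, we express the result in the quantities of \cite{FFT15}:
\begin{align*}
\ell_\eps&=\big\lfloor\lfloor\p(B_\eps)^{-1}\rfloor/k_\eps\big\rfloor-t_\eps,\qquad
\alpha_\eps=|\theta-\theta_\eps+k_\eps t_\eps\p(A_\eps)|,\\
\Gamma_\eps&=k_\eps t_\eps\p(A_\eps)+\frac{\gamma(t_\eps)}{\p(B_\eps)}+\frac1{k_\eps}+\sum_{j=R_\eps}^{\ell_\eps-1}\gamma(j),\qquad L_\eps=1-\ell_\eps\p(A_\eps),\\
\Upsilon_\eps&=\ell_\eps g_\eps(t_\eps)+\big(\p(A_\eps)+g_\eps(t_\eps)\big)
\bigg[t_\eps+(\ell_\eps-R_\eps)\Big(\ell_\eps\p(A_\eps)+\sum_{j=R_\eps}^{\ell_\eps-1}g_\eps(j)\Big)\bigg].
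\end{align*}

\begin{theorem}\label{thm:HTS}
Assume \eqref{eq:DC} and \eqref{eq:H}. Then $\Gamma_\eps\to0$. There is a constant $C$, depending only on $M$, such that for all small $\eps$ we have $0\le k_\eps\Upsilon_\eps\le C\Gamma_\eps$ and, for all $\tau>0$,
\begin{align}
\Big|\log\p\Big(r_{B_\eps}>\frac\tau{\p(B_\eps)}\Big)+\theta_\eps\tau\Big|&\le(1+\tau)k_\eps\Upsilon_\eps,\label{eq:HTSlog}\\
\Big|\p\Big(r_{B_\eps}>\frac\tau{\p(B_\eps)}\Big)-\e^{-\theta\tau}\Big|&\le C(1+\tau)(\alpha_\eps+\Gamma_\eps)\,\e^{-\min\{\theta,\ \theta_\eps-k_\eps\Upsilon_\eps\}\tau}.\label{eq:HTS}
\end{align}
\end{theorem}

\begin{remark}\label{rem:correction}
In \cite[Theorem~3.10]{FFT15}, the left side of \eqref{eq:HTS} is claimed to be at most
\begin{equation}\label{eq:printed}
C_\eps\Big(\tau^2\alpha_\eps\Gamma_\eps+\frac{\tau^2}{k_\eps}\Gamma_\eps+\frac{\tau^3}{k_\eps}\alpha_\eps\Gamma_\eps\Big)\e^{-(\theta-k_\eps\Upsilon_\eps L_\eps^{-1})\tau}
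\end{equation}
for all $\tau>0$, with a constant depending on $\eps$ but not on $\tau$. This needs two corrections.

First, $\tau$ must be bounded away from $0$. For $\tau<\p(B_\eps)$ the left side equals $1-\e^{-\theta\tau}$, which is not $O(\tau^2)$. For $\tau<1$ the proof in \cite{FFT15} in fact arrives at a different bound, of order $(\alpha_\eps+\Gamma_\eps)\e^{-\theta\tau}$, and \eqref{eq:HTS} contains that bound.

Second, the exponent in \eqref{eq:printed} can be wrong when $\theta_\eps<\theta$, as Section~\ref{sec:example} shows. It suffices to replace $\theta$ there by $\min\{\theta,\theta_\eps\}$.

Since $0<L_\eps\le1$, inequality \eqref{eq:HTS} implies the bound \eqref{eq:printed} with this exponent on every range $\tau\ge\tau_0>0$. The exponent is unchanged when $\theta_\eps\ge\theta$, and in particular when $q=0$. Note that \eqref{eq:HTS} has a prefactor linear in $\tau$ and a constant independent of $\eps$.
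\end{remark}

\subsection{Escape rates through small holes}

Let $\rho_\eps^-$ and $\rho_\eps^+$ be the lower and upper limits of $-s^{-1}\log\p(r_{B_\eps}>s)$ as $s\to\infty$.

\begin{corollary}\label{cor:escape}
In the setting of Theorem~\ref{thm:HTS}, $|\rho^\pm_\eps/\p(B_\eps)-\theta_\eps|\le C\Gamma_\eps$ for all small $\eps$. In particular, $\rho_\eps^\pm/\p(B_\eps)\to\theta$.
\end{corollary}

\begin{proof}
Divide \eqref{eq:HTSlog} by $\tau$ and let $\tau\to\infty$.
\end{proof}

Corollary~3.17 of \cite{FFT15} is the lower bound $\theta$ for this limit. The matching upper bound was left open there in this generality. It is known under spectral or $\phi$-mixing hypotheses \cite{KL09,FP12,BDT,HY,DHY}.

\section{Preparatory estimates}
\label{sec:prep}

The following proposition concerns a single event and involves no limits.

\begin{proposition}\label{prop:main}
Let $B\in\B$, $A=B^{(q)}$, $a=\p(A)$ and $b=\p(B)$. Suppose that
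\begin{equation}\label{eq:g}
|\p(A\cap T^{-j}D)-a\p(D)|\le g(j)\p(D)\qquad\text{for all }D\in\B,\ j\in\N.
\end{equation}
Let $t>q$ be an integer, put $\sigma=\sum_{j=R(A)}^{t-1}g(j)$, and assume that $tb\le1/8$, $g(t)\le b$ and $\sigma\le1$. Then, for every real $s\ge0$,
\[
\big|\log\p(r_B>s)+sa\big|\le5tb+s\eta,\qquad\text{where }\ \eta=g(t)+(a+g(t))\sigma+56tb^2.
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:last}, and put $\bar a=a+g(t)\le2b$ and $K=1+8tb\le2$. Dropping the sum in \eqref{eq:last} and applying \eqref{eq:g} gives
\begin{equation}\label{eq:upper}
d_m\le\bar aw_{m+1-t}\le\bar aw_{m-t}\qquad(m\ge q).
\end{equation}
For $m<q$ we have $d_m\le b$ and $w_{m-t}=1$. Thus $d_m\le2bw_{m-t}$ for all $m\in\Z$.

The key point is that the delay $t$ costs only a factor $K$:
\begin{equation}\label{eq:delay}
w_{m-t}\le Kw_m\qquad(m\in\Z).
\end{equation}
This is trivial for $m\le0$. If it holds with $m-t$ in place of $m$, then
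\[
w_{m-t}-w_m=\sum_{i=m-t}^{m-1}d_i\le2tb\,w_{m-2t}\le4tb\,w_{m-t},
\]
and so it holds for $m$, because $(1-4tb)^{-1}\le K$. This proves \eqref{eq:delay} by induction. In particular every $w_m$ is positive.

Now fix $m\ge2t$ and consider $h=d_m/w_m$. By \eqref{eq:upper} and \eqref{eq:delay}, $h\le K\bar a\le4b\le1/2$. Hence
\[
-\log(1-h)\le h+h^2\le\bar a+16tb^2+16b^2\le a+\eta.
\]
For a lower bound we keep the sum in \eqref{eq:last}. Since $m-j\ge q$, we have $E_{m-j}\subset A$, so the terms with $j<R(A)$ vanish. For the others, \eqref{eq:g}, \eqref{eq:upper} and \eqref{eq:delay} give
\[
\p(A\cap T^{-j}E_{m-j})\le(a+g(j))\,\bar aw_{m-2t}\le(a+g(j))K^2\bar aw_m.
\]
The left side of \eqref{eq:last} is at least $\max\{a-g(t),0\}\,w_{m+1-t}\ge(a-g(t))w_m$. Therefore
\[
-\log(1-h)\ge h\ge a-g(t)-K^2\bar a(ta+\sigma)\ge a-\eta,
\]
where we used $K^2\bar a\,ta\le8tb^2$ and $(K^2-1)\bar a\sigma\le48tb^2$. As $1-h=w_{m+1}/w_m$, we have shown that
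\begin{equation}\label{eq:step}
|\log w_{m+1}-\log w_m+a|\le\eta\qquad(m\ge2t).
\end{equation}

For $0\le n\le2t$ we have $w_n\ge1-2tb\ge3/4$, so $-\log w_n$ and $na$ both lie in $[0,4tb]$. Together with \eqref{eq:step}, this gives $|\log w_n+na|\le4tb+n\eta$ for all $n\ge0$. Take $n=\lfloor s\rfloor$ and note that $(s-n)a\le tb$.
\end{proof}

It remains to insert the parameters of Section~\ref{sec:sharp}. From now on we drop the subscripts $n$ and $\eps$ where convenient. We take $g(j)=\|\I_A\|_{\mathcal C}\gamma(j)\le M\gamma(j)$, so that \eqref{eq:g} is a case of \eqref{eq:DC}.

\begin{lemma}\label{lem:param}
In the setting of either Theorem~\ref{thm:EVL} or Theorem~\ref{thm:HTS},
\[
k\to\infty,\qquad ktb\to0,\qquad\gamma(t)/b\to0,\qquad\sum_{j\ge R}\gamma(j)\to0.
\]
Eventually $g(t)<a$ and $q<R\le t\le\ell$, and Proposition~\ref{prop:main} applies, with $\sigma\to0$ and $\eta=o(b)$.
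\end{lemma}

\begin{proof}
In the HTS case put $n=\lfloor1/b\rfloor$. This tends to infinity: the sets $T^{-j}A$, $0\le j<R$, are disjoint, so $a\le1/R\to0$, and $a\sim\theta b$. In both cases $na$ and $nb$ have finite positive limits.

The integers $t'=\lceil n^{1/(1+\delta)}\rceil$ and $k'=\lceil\sqrt{n/t'}\,\rceil$ satisfy $k'\to\infty$, $k't'=o(n)$ and $n\gamma(t')\to0$. So the minimum defining $(k,t)$ tends to $0$, which gives the first three limits. The fourth holds because $\gamma$ is summable.

It follows that $g(t)=o(a)$. Once $g(t)<a$, \eqref{eq:g} gives $\p(A\cap T^{-t}A)>0$, so $R\le t$. Also $R\to\infty$, and $kt=o(n)$ gives $t\le\ell$ eventually. The remaining assertions are immediate from the four limits.
\end{proof}

\section{Proof of the sharper estimate for EVLs}
\label{sec:EVL}

\begin{proof}[Proof of Theorem~\ref{thm:EVL}]
By Proposition~\ref{prop:main} with $B=U_n$ and $s=n$, and by Lemma~\ref{lem:param},
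\[
\big|\log\p(M_n\le u_n)+\theta\tau\big|\le x_n:=|\theta\tau-na|+5tb+n\eta\longrightarrow0.
\]
So \eqref{eq:exp} gives $|\p(M_n\le u_n)-\e^{-\theta\tau}|\le2x_n\e^{-\theta\tau}$ for large $n$. Since $g(t)<a$ and $t\le\ell$,
\[
x_n\le|\theta\tau-na|+(5+56nb)tb+Mn\gamma(t)+2Mna\sum_{j=R}^{\ell-1}\gamma(j).
\]
For large $n$ we have $na\le2\theta\tau$. We also have $(5+56nb)tb\le kt\theta\tau/n$, because $nb$ is bounded and $k\to\infty$. This proves the theorem.
\end{proof}

\begin{remark}
The parameter $k$ serves only to match the statement in \cite{FFT15}, whose bound is never of smaller order than $n^{-1/2}$. If $\gamma$ decays exponentially, one may instead take $t$ to be a large multiple of $\log n$ in Proposition~\ref{prop:main}. For fixed $\tau$ the error is then $O\big(|\theta\tau-n\p(A_n)|+n^{-1}\log n+\sum_{j\ge R_n}\gamma(j)\big)$.
\end{remark}

\section{Proof of the sharper estimate for HTS}
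\label{sec:HTS}

\begin{proof}[Proof of Theorem~\ref{thm:HTS}]
Lemma~\ref{lem:param} gives $\Gamma\to0$. We claim that, for small $\eps$,
\begin{equation}\label{eq:compare}
5tb\le\eta/b\le k\Upsilon\le C_0\Gamma,\qquad C_0=2\max\{1,M\}.
\end{equation}
The first inequality is clear. The last follows from the definition of $\Upsilon$, since $g(t)<a\le b$ and $k\ell\le1/b$. For the middle one, put $G=g(t)+(a+g(t))\sigma=o(a)$. From $R\le t\le\ell$ we get $\Upsilon\ge ta+(\ell-t)G$. Moreover $k(\ell-t)\ge1/b-3kt$. As $k\to\infty$ and $a\sim\theta b$, we obtain
\[
k\Upsilon\ge G/b+kt(a-3G)\ge G/b+56tb=\eta/b.
\]

Now \eqref{eq:HTSlog} follows from \eqref{eq:compare} and Proposition~\ref{prop:main} with $s=\tau/b$. Write $\p(r_B>\tau/b)=\e^{-x}$. Since $|\theta-\theta_\eps|\le\alpha+\Gamma$, inequality \eqref{eq:HTSlog} gives
\[
|x-\theta\tau|\le(1+C_0)(1+\tau)(\alpha+\Gamma)\qquad\text{and}\qquad x\ge(\theta_\eps-k\Upsilon)\tau-k\Upsilon.
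\]
Insert these into $|\e^{-x}-\e^{-\theta\tau}|\le|x-\theta\tau|\,\e^{-\min\{x,\theta\tau\}}$. As $\e^{k\Upsilon}\le2$ for small $\eps$, we get \eqref{eq:HTS} with $C=2+2C_0$.
\end{proof}

\section{An example: a piecewise expanding map}
\label{sec:example}

We show that the exponent in \eqref{eq:printed} has to be corrected. On $[0,1]$ put
\[
p(x)=\frac12+\frac{x^{1/4}}8,\qquad v_0(x)=\int_0^xp(y)\,dy,\qquad v_1(x)=1-\int_0^x(1-p(y))\,dy.
\]
Let $T$ be the tent-like map with inverse branches $v_0$ and $v_1$, and let $\p$ be Lebesgue measure. The transfer operator $\mathcal L\phi=p\cdot\phi\circ v_0+(1-p)\cdot\phi\circ v_1$ fixes the constants, so $\p$ is invariant. Moreover,
\begin{align*}
\mathcal L\phi(x)-\mathcal L\phi(y)={}&p(x)\big(\phi(v_0x)-\phi(v_0y)\big)+(1-p(x))\big(\phi(v_1x)-\phi(v_1y)\big)\\
&+(p(x)-p(y))\big(\phi(v_0y)-\phi(v_1y)\big),
\end{align*}
so the total variation satisfies $\Var\mathcal L\phi\le(\frac58+\frac18)\Var\phi$. Hence $|\mathcal L^j\phi-\int\phi\,d\p|\le(3/4)^j\Var\phi$. Thus \eqref{eq:DC} holds with $\|\phi\|_{\mathcal C}=\Var\phi+\sup|\phi|$ and $\gamma(j)=(3/4)^j$.

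Take the repelling fixed point $\zeta=0$ and $q=1$. For small $\eps$ we have $B_\eps=[0,\eps)$ and $A_\eps=[v_0(\eps),\eps)$, so
\[
\|\I_{A_\eps}\|_{\mathcal C}=3,\qquad\theta_\eps=\frac12-\frac{\eps^{1/4}}{10},\qquad\theta=\frac12.
\]
Since $x\le Tx\le2x$ on $[0,1/2]$, we have $R_\eps\ge\log_2(1/\eps)$. So \eqref{eq:H} holds, and $\sum_{j\ge R_\eps}\gamma(j)=O(\eps^{1/3})$ because $\log_2(4/3)>1/3$. The choice $k=t=\lceil\eps^{-1/3}\rceil$ shows that the minimum defining $(k_\eps,t_\eps)$ is $O(\eps^{1/3})$ too. Therefore $\Gamma_\eps$ and $k_\eps\Upsilon_\eps$ are $O(\eps^{1/3})$, while $L_\eps\to1$. By Corollary~\ref{cor:escape}, for every small $\eps$,
\[
\frac{\rho_\eps^+}{\p(B_\eps)}\le\theta-\frac{\eps^{1/4}}{10}+O(\eps^{1/3})<\theta-k_\eps\Upsilon_\eps L_\eps^{-1}.
\]
As $\tau\to\infty$, the probability $\p(r_{B_\eps}>\tau/\p(B_\eps))$ thus decays at a strictly slower exponential rate than both $\e^{-\theta\tau}$ and \eqref{eq:printed}. So the bound \eqref{eq:printed} fails, whatever the value of $C_\eps$.

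The example also explains why \eqref{eq:HTS} has the sum $\alpha_\eps+\Gamma_\eps$ where \eqref{eq:printed} has products. At $\tau=1$ the error has exact order $\eps^{1/4}$, by \eqref{eq:HTSlog}, whereas the bracket in \eqref{eq:printed} is $O(\eps^{7/12})$. The product form therefore cannot hold with a constant independent of $\eps$.

\end{document}
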